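\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\ol}{\overline}
\newcommand{\Minf}{M^\infty}
\newcommand{\Zinf}{Z^\infty}
\newcommand{\bcube}{\ol{\square}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\uM}{\underline{\mathbf{M}}}
\newcommand{\uom}{\underline{\omega}}
\newcommand{\uMCor}{\mathbf{\underline{M}Cor}}
\newcommand{\uMDM}{\mathbf{\underline{M}DM}^{\eff}}
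\newcommand{\MDM}{\mathbf{MDM}^{\eff}}
\newcommand{\DM}{\mathbf{DM}^{\eff}}
\newcommand{\Ztr}{\Z_{\mathrm{tr}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{situ}[thm]{Situation}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Wild Gysin triangles for arbitrary modulus pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Gysin triangle for motives with modulus in every multiplicity and every codimension (Theorem~\ref{wild}). After blowing up inside the modulus, it applies to any modulus pair and any smooth closed subscheme of its interior (Theorem~\ref{general}). When the multiplicity is raised by $j$ at once along a smooth divisor, the cone is determined by infinitesimal data of order $j$, and in characteristic zero this order is optimal (Theorem~\ref{jets}). As an application, the motives of proper modulus pairs over any perfect field of characteristic $p$ agree with Voevodsky's motives after inverting $p$, with no resolution of singularities assumed (Theorem~\ref{charp}).
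\end{abstract}

\maketitle

\section{Introduction}

Voevodsky's Gysin triangle \cite[Prop.~3.5.4]{V} describes how a motive changes when a smooth closed subvariety is removed. In the category $\uMDM$ of motives with modulus \cite{KMSY3}, a divisor $\ol Z$ can be removed with any multiplicity, so one has a tower
\[
\cdots\to\uM(\ol M,\Minf+2\ol Z)\to\uM(\ol M,\Minf+\ol Z)\to\uM(\ol M,\Minf).
\]
Matsumoto's tame Gysin triangle \cite[Thm.~1.2]{M1} computes the cone of the last arrow when $\ol M$ and $\ol Z$ are smooth and $|\Minf+\ol Z|$ has strict normal crossings. The other arrows carry the wild ramification and become isomorphisms in $\DM$. In this paper we compute the cone of every arrow, and we remove the hypotheses on the boundary and on the codimension. The base field $k$ is perfect.

\begin{situ}\label{situ}
Let $\fM=(\ol M,\Minf)$ be a modulus pair. Let $\ol Z\subset\ol M$ be a closed subscheme such that $\fZ=(\ol Z,\Zinf)$, with $\Zinf=\Minf|_{\ol Z}$, is a modulus pair. We assume that $\ol Z$ is \emph{transversal of codimension $c\ge1$} in the following sense. It is covered by open subsets $U\subset\ol M$ such that the immersion $\ol Z\cap U\to U$ and the zero section $\ol Z\cap U\to(\ol Z\cap U)\times\A^c$ have a common \'etale neighbourhood, on which the pullbacks of $\Minf$ and $\Zinf$ are equal. Let $N$ be the normal bundle of $\ol Z$ and $E\subset\Bl_{\ol Z}\ol M$ the exceptional divisor. Put
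\[
\fM_{0Z}=\fM,\qquad \fM_{nZ}=(\Bl_{\ol Z}\ol M,\ \Minf+nE)\quad(n\geq1).
\]
\end{situ}

For $c=1$ we have $\fM_{nZ}=(\ol M,\Minf+n\ol Z)$. The normal crossings situation of \cite{M1}, and its analogue in higher codimension, are instances of Situation~\ref{situ} by \cite[Lemma~8]{KS}. However, $\ol M$, $\ol Z$ and $\Minf$ may be singular. The \emph{Thom space of weight $m$}, denoted $\Th_m(N)$, is the cone of the arrow from level $m+1$ to level $m$ in the tower attached to the zero section of $N$ (Definition~\ref{cones}). It depends only on $\fZ$ and $N$.

\begin{thm}[Wild Gysin triangle]\label{wild}
In Situation~\ref{situ}, for every $m\ge0$ there is a canonical distinguished triangle
\[
\uM(\fM_{(m+1)Z})\to\uM(\fM_{mZ})\to\Th_m(N)\to\uM(\fM_{(m+1)Z})[1]
\]
in $\uMDM$. Moreover $\Th_0(N)\simeq\uM(\fZ)(c)[2c]$.
\end{thm}

A blow up with centre in the modulus does not change the isomorphism class of a modulus pair. The next theorem therefore says that transversality is only a choice of model.

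\begin{thm}\label{general}
Let $\fM$ be any modulus pair and $Z\subset\ol M\setminus|\Minf|$ any smooth closed subscheme of pure codimension $c\ge1$. Let $\fZ$ be the closure of $Z$ with the induced modulus.
\begin{enumerate}
\item There is a modulus pair $\fM'\simeq\fM$, obtained by two blow ups inside the modulus, in which the closure of $Z$ is transversal. Thus Theorem~\ref{wild} applies to $\fM'$ for all $m$.
\item The resulting triangle
\[
\uM(\fM'_{Z})\to\uM(\fM)\to\uM(\fZ)(c)[2c]\to\uM(\fM'_Z)[1]
\]
is independent of the transversal model $\fM'$, up to an isomorphism which is the identity on the two middle terms.
\end{enumerate}
\end{thm}

The blow ups cannot be omitted (Example~\ref{lines}). For $m\geq1$ the Thom space really depends on $N$ (Example~\ref{nothom}), so it cannot be replaced by a twist of $\uM(\fZ)$.

Now let $C_{n,m}$ be the cone of $\uM(\fM_{nZ})\to\uM(\fM_{mZ})$. By Theorem~\ref{wild} it is an iterated extension of $\Th_m(N),\dots,\Th_{n-1}(N)$. We determine how much of $\ol M$ the extension sees. Suppose that $\ol M$ is smooth and $\Minf=\sum_{i=1}^ra_iD_i$, where $D_0=\ol Z,D_1,\dots,D_r$ are smooth divisors whose sum is a reduced strict normal crossings divisor. The \emph{$j$-jet} along $\ol Z$ consists of the integers $a_i$, the $k$-scheme $j\ol Z$, and the restrictions to $j\ol Z$ of the line bundles $\sO(D_0),\dots,\sO(D_r)$ with their canonical sections.

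\begin{thm}\label{jets}
In this normal crossings situation, let $n>m\ge0$ and $j=n-m$.
\begin{enumerate}
\item An isomorphism of $j$-jets induces an isomorphism of the cones $C_{n,m}$.
\item If $\operatorname{char}k=0$ and $j\ge2$, then $C_{n,m}$ is not determined by the $(j-1)$-jet.
\end{enumerate}
In particular, in characteristic zero, $C_{n,m}$ is always isomorphic to the corresponding cone for the normal bundle if and only if $n-m=1$.
\end{thm}

The counterexamples use the Hodge realization of \cite{KM}, and we prove them only in characteristic zero.

Let $\MDM\subset\uMDM$ be the localizing subcategory generated by the proper modulus pairs. Let $\uom_\eff:\uMDM\rightleftarrows\DM:\uom^\eff$ be the adjunction induced by taking interiors. Theorem~\ref{general} has the following consequence.

\begin{thm}\label{charp}
Let $k$ be any perfect field of characteristic $p>0$.
\begin{enumerate}
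\item If $(\ol M,D)$ and $(\ol M,D^+)$ are modulus pairs with $D^+\ge D$ and $|D^+|=|D|$, then the cone of $\uM(\ol M,D^+)\to\uM(\ol M,D)$ is killed by a power of $p$.
\item If $\fM$ is a proper modulus pair, then the cone of the unit $\uM(\fM)\to\uom^\eff\uom_\eff\uM(\fM)$ is killed by a power of $p$.
\item For every commutative $\Z[1/p]$-algebra $R$, the functor $\uom_\eff$ induces an equivalence
\[
\MDM(k,R)\simeq\DM(k,R).
\]
\end{enumerate}
\end{thm}

We now compare these results with earlier work.

\subsection{Relationship to tame Gysin triangles}
The normal crossings case of Theorem~\ref{wild} with $m=0$, $c=1$ is \cite[Thm.~1.2]{M1}. In higher codimension, tame Gysin sequences are due to Binda--R\"ulling--Saito \cite{BRS} for the cohomology of reciprocity sheaves, to Binda--Park--{\O}stv{\ae}r \cite{BPO} for logarithmic motives, and to Koizumi--Miyazaki--Saito \cite{KMS} in their homotopy category with modulus. These results concern log smooth pairs and multiplicity at most one along the centre. To our knowledge, the triangles with $m\geq1$ and those with singular boundary are new.

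Our reduction to a local model by excision follows \cite{KS,M1}. The new point for $m\geq1$ is to give the fibre at infinity of the deformation space multiplicity $m+1$. The parameter space is then no longer the cube, and the formula of Section~\ref{sec:blowup} takes the place of cube invariance.

\subsection{Relationship to ramification theory}
The $j$-jet is modelled on the truncated data by which Deligne \cite{D} controls extensions of local fields with bounded ramification. The blow up of a logarithmic product in the proof of Theorem~\ref{jets}(1) is borrowed from the ramification theory of Abbes and T.~Saito, see \cite{Sa}. R\"ulling and S.~Saito \cite{RS} used dilatations of the diagonal to study the graded pieces of the ramification filtration of a reciprocity sheaf. Here we use such blow ups to compute the motives themselves.

\subsection{Relationship to comparison theorems}
Theorem~\ref{charp}(3) is \cite[Thm.~1.6]{M1} with the hypothesis of log resolution of singularities removed. The unconditional case $R=\mathbb Q$ was announced in \cite{M2}, and an analogue for finite coefficients in characteristic zero is proved in \cite{M3}. Combining Gysin triangles with Gabber's alterations is a known method in $\DM$, see \cite{Bo}. Theorem~\ref{general} is what makes this method available for modulus pairs.

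\section{Definitions and preliminaries}

A \emph{modulus pair} $\fM=(\ol M,\Minf)$ consists of a separated $k$-scheme of finite type and an effective Cartier divisor whose complement $M^\circ$, the \emph{interior}, is smooth. The morphisms of $\uMCor$ are the left proper admissible finite correspondences between interiors \cite[Def.~1.3.1]{KMSY1}. In particular, commutativity of a diagram can be checked on interiors.

An \emph{ambient morphism} $\fM'\to\fM$ is a morphism $f:\ol M'\to\ol M$ with $f(M'^\circ)\subset M^\circ$ and $M'^\infty\ge f^*\Minf$. It is \emph{minimal} if equality holds. If $f$ is minimal, proper and an isomorphism on interiors, we call $\fM'$ a \emph{model} of $\fM$. We usually denote a divisor and its pullbacks by the same letter.

Recall that $\uMDM$ is the localization of the derived category of Nisnevich sheaves on $\uMCor$ at the maps $\Ztr(\fM\otimes\bcube)\to\Ztr(\fM)$, where $\bcube=(\PP^1,\infty)$. We use the following facts.

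\begin{itemize}
\item[(P1)] The functor $\uM:K^b(\uMCor)\to\uMDM$ is tensor triangulated, the tensor product commutes with sums, and the objects $\uM(\fM)$ are compact generators. An elementary Nisnevich square over $\ol M$, with the pulled back moduli, gives a Mayer--Vietoris short exact sequence of representable sheaves. See \cite[Thm.~4.5.7]{KMSY1} and \cite[Thm.~3.3.1]{KMSY3}.
\item[(P2)] A model $\fM'\to\fM$ is an isomorphism in $\uMCor$ \cite[Prop.~1.9.2]{KMSY1}. Consequently, two modulus pairs which are proper and minimal over $\fM$, and have the same interior over $M^\circ$, are canonically isomorphic. Indeed, the closure of the diagonal in their fibre product is a model of both.
\item[(P3)] For a hyperplane $H\subset\PP^e$, the map $\uM(\PP^e,H)\to\Z$ is an isomorphism \cite[Lemma~10]{KS}.
\item[(P4)] The functor $\uom_\eff$ is tensor triangulated, and $\uom^\eff$ is fully faithful. The unit is an isomorphism on $\uM(X,\emptyset)$ for smooth proper $X$ \cite[\S6.1, Thm.~6.3.1]{KMSY3}.
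\end{itemize}

Let $\sT$ be the thick subcategory generated by the $\uM(X,\emptyset)$ with $X$ smooth and proper. It is stable under $\otimes$, and $\uom_\eff$ is fully faithful on it by (P4). Hence Voevodsky's computation of the motive of projective space lifts to decompositions
\begin{equation}\label{proj}
\uM(\PP^r,\emptyset)=\bigoplus_{i=0}^r\Z(i)[2i],
\end{equation}
under which every linear embedding induces the standard inclusion.

\begin{defn}\label{cones}
For a modulus pair $\fM$ and any closed subscheme $\ol Z\subset\ol M$, define $\fM_{nZ}$ by the formula of Situation~\ref{situ}. Put
\[
C_{n,m}(\fM,\ol Z)=[\fM_{nZ}\to\fM_{mZ}],\qquad \Gr_m(\fM,\ol Z)=C_{m+1,m}(\fM,\ol Z).
\]
These are complexes in degrees $-1,0$, and we use the same symbols for their images in $\uMDM$. For a modulus pair $\fZ$ and a vector bundle $N$ on $\ol Z$, put
\[
\Th_m(N)=\Gr_m\bigl((N,\Zinf),\ \text{zero section}\bigr).
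\]
\end{defn}

These complexes are functorial for ambient morphisms $f$ such that $f^{-1}\ol Z=\ol Z'$ as schemes. Since blow ups commute with flat base change, for any modulus pair $\fY$ we have
\begin{equation}\label{tensor}
C_{n,m}(\fY\otimes\fM,\ol Y\times\ol Z)=\fY\otimes C_{n,m}(\fM,\ol Z).
\end{equation}

\section{Excision and the Thom isomorphism}

By a \emph{complex over $S$} we mean the total complex $K$ of an arrow, or of a commutative square, of ambient morphisms between modulus pairs whose ambient spaces and morphisms lie over a scheme $S$. For $S'\to S$ \'etale we write $K_{S'}$ for its pullback. An \emph{\'etale neighbourhood} of a closed subscheme $T\subset S$ is an \'etale morphism $S'\to S$ with $S'\times_ST\simeq T$. The following is the excision argument of \cite[\S5]{KS} and \cite[\S3]{M1}.

\begin{lemma}\label{exc}
Let $K$ be a complex over $S$.
\begin{enumerate}
\item Let $\mathcal S\subset\uMDM$ be a thick subcategory, for instance $0$. Suppose that $S$ has an open cover such that $\uM(K_U)\in\mathcal S$ for every open $U$ contained in a member of the cover. Then $\uM(K)\in\mathcal S$.
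\item Suppose that $K$ is an arrow which, over $S\setminus T$, is minimal and an isomorphism of schemes. Then $\uM(K_{S'})\to\uM(K)$ is an isomorphism for every \'etale neighbourhood $S'$ of $T$.
\end{enumerate}
In particular, $C_{n,m}(\fM,\ol Z)$ is unchanged in $\uMDM$ when $\ol M$ is replaced by an \'etale neighbourhood of $\ol Z$.
\end{lemma}

\begin{proof}
Let $U=S\setminus T$, and let $S'$ be an \'etale neighbourhood of $T$. Applying (P1) termwise gives a distinguished triangle
\[
\uM(K_{U\times_SS'})\to\uM(K_U)\oplus\uM(K_{S'})\to\uM(K)\xrightarrow{+}.
\]
Taking $S'$ open, we get (1) by induction on the size of a finite subcover. In (2), the complexes $K_U$ and $K_{U\times_SS'}$ are contractible.
\end{proof}

We need the Thom isomorphism over a possibly singular base, so we include a proof.

\begin{prop}\label{thom}
Let $\fZ$ be a modulus pair and $N$ a vector bundle of rank $c\ge1$ on $\ol Z$. There is an isomorphism $\Th_0(N)\simeq\uM(\fZ)(c)[2c]$, natural for pullback of $N$ along ambient morphisms.
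\end{prop}

\begin{proof}
All projective bundles are bundles of lines and carry the modulus $\Zinf$. Put $\ol N=\PP(N\oplus\sO)$. By excision, $\Th_0(N)\simeq[\ol N_Z\to\ol N]$, where $\ol N_Z=(\Bl_{\ol Z}\ol N,\Zinf+E)$. The projection $\ol N_Z\to\PP(N)$ is Zariski locally a product with $\bcube$, so it induces an isomorphism of motives by Lemma~\ref{exc}(1). The hyperplane at infinity is a section of it. Hence
\begin{equation}\label{thomP}
\uM[\PP(N)\to\ol N]\xrightarrow{\ \sim\ }\uM[\ol N_Z\to\ol N]\simeq\Th_0(N).
\end{equation}

Consider the sheaves
\[
P(N)=\varinjlim_r\Ztr(\PP(N\oplus\sO^r)),\qquad L=\varinjlim_r\Ztr(\PP^r,\emptyset).
\]
Filtered colimits of sheaves are exact, so these are also homotopy colimits. Thus in $\uMDM$ we have $L=\bigoplus_{i\ge0}\Z(i)[2i]$ and $P(0)=\uM(\fZ)\otimes L$.

We claim that $P(0)\to P(N)$ is an isomorphism in $\uMDM$. If $N$ is trivial, this map is $\mathrm{id}\otimes\phi$, where $\phi:L\to L$ is a colimit of linear embeddings. By \eqref{proj}, $\phi$ is the standard inclusion on each summand, so it is the identity. The Mayer--Vietoris sequences pass to the colimit, and the claim follows for all $N$.

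We obtain morphisms
\[
\rho_r:\uM(\PP(N\oplus\sO^r))\to P(N)\xleftarrow{\ \sim\ }\uM(\fZ)\otimes L\to\bigoplus_{i<c+r}\uM(\fZ)(i)[2i].
\]
The first two arrows come from maps of sheaves which are natural in $\fZ$. The last is the identity tensored with a fixed morphism. So $\rho_r$ is natural, and it induces morphisms of Mayer--Vietoris triangles for open covers of $\ol Z$. For trivial $N$ it is the isomorphism given by \eqref{proj}. Hence it is always an isomorphism.

Under $\rho_1$, the components with $i<c$ of $\uM(\PP(N))\to\uM(\ol N)$ form the isomorphism $\rho_0$. Therefore the remaining summand $\uM(\fZ)(c)[2c]$ maps isomorphically to the cone \eqref{thomP}.
\end{proof}

\section{Transversal models}

In this section we shrink the neighbourhood of $Z$ near the boundary until it becomes a product. The argument is a dilatation argument in the spirit of N\'eron's smoothening and of Elkik \cite{E}.

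\begin{prop}\label{model}
Let $\fM$ and $Z$ be as in Theorem~\ref{general}. There is a composite $\ol M'\to\ol M$ of two blow ups with centres over $|\Minf|$ such that the closure of $Z$ is transversal in $(\ol M',\Minf)$. Given finitely many effective Cartier divisors $D$ on $\ol M$ with $|D|=|\Minf|$, one can arrange that it is also transversal in each $(\ol M',D)$.
\end{prop}

\begin{proof}
\emph{Step 1: the two blow ups.}
Let $\ol Z$ be the reduced closure of $Z$ and $\sI$ its ideal. Then $(\ol Z,\Minf|_{\ol Z})$ is a modulus pair. By flattening \cite[I, Thm.~5.2.2]{RG}, there is a blow up of $\ol Z$, with centre disjoint from $Z$, on which the strict transform of $\sI/\sI^2$ is locally free. Blow up $\ol M$ in the same centre. Replace $\ol Z$ by its strict transform and $\sI$ by its inverse image ideal.

Now $\sI$ need not be the ideal of $\ol Z$. It is a coherent ideal which defines $Z$ on $M^\circ$, and the quotient of $\sI\otimes\sO_{\ol Z}$ by its sections supported in $|\Minf|$ is locally free of rank $c$. Let $\ol M_a$ be the blow up of $\ol M$ in the ideal $\sI+\sO(-a\Minf)$. We show that $\ol M'=\ol M_a$ works for all large $a$.

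By quasi-compactness, this can be checked near each point of $\ol Z$. So assume that $\ol M=\Spec A$, $\Minf=\dv(d)$ and $\ol Z=\Spec B$, that $\sI$ corresponds to $I\subset A$, and that $t_1,\dots,t_c\in I$ give a basis of the locally free module above. Put $J=I[1/d]$. Then
\[
B=A/(A\cap J),\qquad I\subset(t_1,\dots,t_c)+(A\cap J^2).
\]
Choose $b$ with $d^b(A\cap J)\subset I$ and $d^b(A\cap J^2)\subset I^2$. For $a\ge b$ put
\[
R_a=A[I/d^a]\subset A[1/d],\qquad J_a=(I/d^a)R_a.
\]
Then $\Spec R_a$ is an open chart of $\ol M_a$. We have $R_a=A+J_a$ and $A\cap J_a=A\cap J$, so $R_a/J_a=B$. Thus $V(J_a)$ is proper over $\ol M$, hence closed in $\ol M_a$, and it is the closure of $Z$. We also have
\begin{equation}\label{Ja}
J_a=(t_1/d^a,\dots,t_c/d^a)+J_a^2,\qquad R_a\subset R_{a+1},\qquad J_a\subset dJ_{a+1}.
\end{equation}
The equality holds because $d^{-a}(A\cap J^2)\subset d^{a-b}(I/d^a)^2$.

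\emph{Step 2: a retraction.}
The ring $R=\bigcup_aR_a$ contains $J=\bigcup_aJ_a$ as an ideal, with quotient $B$. Let $R^h$ be the henselization of $R$ along $J$. By flatness, $d$ is a non-zero-divisor in $R^h$ and acts bijectively on $JR^h=J\otimes_RR^h$. So $JR^h$ is also an ideal of $R^h[1/d]$. The quotient is $B[1/d]$, and the preimage of $B$ is $R^h$.

Whether a pair is henselian depends only on the ideal as a non-unital ring \cite[Tag 09XI]{St}. Hence $(R^h[1/d],JR^h)$ is henselian. Since $B[1/d]$ is smooth over $k$, the lifting property for henselian pairs \cite[Tags 07M7, 09XI]{St} gives a $k$-algebra section $\sigma:B[1/d]\to R^h[1/d]$. It maps $B$ into $R^h$.

The ring $R^h$ is a filtered colimit of \'etale neighbourhoods of the pairs $(R_a,J_a)$, and $B$ is finitely presented over $k$. So there are $a_0\geq b$, an \'etale $R_{a_0}$-algebra $R'$ with $R'/J_{a_0}R'=B$, and a section $\sigma:B\to R'$.

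\emph{Step 3: the common \'etale neighbourhood.}
For $a\ge a_0$ put $R'_a=R'\otimes_{R_{a_0}}R_a$ and $J'_a=J_aR'_a$. Then $\Spec R'_a$ is an \'etale neighbourhood of $V(J_a)$ in $\Spec R_a$. Extend $\sigma$ to
\[
\phi:B[T_1,\dots,T_c]\to R'_a,\qquad T_i\mapsto t_i/d^a.
\]
The induced map $B[T]\to\gr_{J'_a}R'_a=\gr_{J_a}R_a$ is surjective by \eqref{Ja}. It becomes bijective after inverting $d$, because $Z\subset M^\circ$ is a regular immersion with conormal basis $(t_i)$. As $B[T]$ has no $d$-torsion, the map is bijective.

Thus $B[T]/(T)^n\simeq R'_a/(J'_a)^n$ for all $n$. So $\phi$ induces isomorphisms of completed local rings at the points of $V(J'_a)$, and it is \'etale there. By Nakayama's lemma, the $\phi(T_i)$ generate $J'_a$ near $V(J'_a)$. An open neighbourhood of $V(J'_a)$ is therefore also an \'etale neighbourhood of the zero section of $\Spec B\times\A^c$.

Finally, let $e\in A$ be an equation of $\Minf$ or of one of the divisors $D$, which we may assume principal. Choose $r$ with $d^r\in eA$, and let $\bar e\in B$ be the class of $e$. For $a\ge a_0+r$ we have, by \eqref{Ja},
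\[
\sigma(\bar e)-e\in J_{a_0}R'_a\subset d^rJ'_a\subset eJ'_a.
\]
So $\sigma(\bar e)=e(1+x)$ with $x\in J'_a$, and $1+x$ is a unit near $V(J'_a)$. There the two pulled back moduli agree.
\end{proof}

\section{A blow up formula with decreasing weight}\label{sec:blowup}

In the next formula the exceptional divisor is subtracted from the modulus. The two terms of the left-hand complex are contracted in different coordinates.

\begin{prop}\label{key}
Let $\fM$ be a modulus pair, $A\subset\ol M$ an effective Cartier divisor, and $\pi:Y\to\ol M$ a smooth morphism. Let $\Delta\subset Y$ be a closed subscheme which $\pi$ maps isomorphically onto $A$. Let $\widetilde Y=\Bl_\Delta Y$, with exceptional divisor $G$. Then $\pi$ induces an isomorphism in $\uMDM$
\[
\bigl[(\widetilde Y,\Minf+A)\to(\widetilde Y,\Minf+A-G)\bigr]\xrightarrow{\ \sim\ }\bigl[(\ol M,\Minf+A)\to(\ol M,\Minf)\bigr].
\]
\end{prop}

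\begin{proof}
The divisor $A-G$ on $\widetilde Y$ is effective because $\Delta\subset\pi^{-1}A$. Also $\Delta$ is a section of the smooth morphism $\pi^{-1}A\to A$. Near a point of $\Delta$ it is therefore cut out in $\pi^{-1}A$ by functions $u_1,\dots,u_e$ on $Y$ whose differentials form a basis of $\Omega_{Y/\ol M}$.

So, Zariski locally on $\ol M$, we have $A=\dv(f)$, and there is an open $Y'\subset Y$ containing $\Delta$ such that $(\pi,u):Y'\to\ol M\times\A^e$ is an \'etale neighbourhood of $A\times\{0\}$, with preimage $\Delta$. Over $Y'$, the complement of $A-G$ in $\widetilde Y$ is \'etale over the affine space $\Spec\sO_{\ol M}[u_1/f,\dots,u_e/f]$. This shows that $(\widetilde Y,\Minf+A-G)$ is a modulus pair.

The local description persists on smaller open subsets of $\ol M$. By Lemma~\ref{exc}(1) we may assume that it holds globally. Write $\PP^e=\A^e\cup H$, with coordinates $[x_0:\dots:x_e]$ and $H=\{x_0=0\}$. Let $Q$ be the blow up of $\ol M\times\PP^e$ along $A\times\{0\}$, and denote its exceptional divisor by $G$ again. Apply Lemma~\ref{exc}(2) to $Y'\to Y$ and to $Y'\to\ol M\times\PP^e$. This identifies the left-hand complex, compatibly with the maps to $\ol M$, with
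\[
\bigl[(Q,\Minf+A+H)\to(Q,\Minf+A+H-G)\bigr].
\]

The first term is a model of $(\ol M,\Minf+A)\otimes(\PP^e,H)$, by means of the blow down map.

For the second term, note that the sections $fx_0,x_1,\dots,x_e$ of $\sO(1)$ cut out $A\times\{0\}$. They define a proper $\ol M$-morphism
\[
g=[fx_0:x_1:\dots:x_e]:Q\to\ol M\times\PP^e,\qquad g^*H=A+H-G.
\]
The preimage of $\ol M\times\A^e$ is the chart $\Spec\sO_{\ol M}[u_1/f,\dots,u_e/f]$, and $g$ maps it isomorphically onto $\ol M\times\A^e$. Thus $g$ makes the second term a model of $(\ol M,\Minf)\otimes(\PP^e,H)$.

By (P2) and (P3), the map to $\ol M$ induces an isomorphism of motives on each of the two terms.
\end{proof}

\section{Construction of the wild Gysin map}

\subsection{Notation}
We work in Situation~\ref{situ} and fix $m\ge0$. Let $\ol B$ be the blow up of $\ol M\times\PP^1$ along $\ol Z\times\{0\}$. Transversality implies that $\ol Z\to\ol M$ is a regular immersion, so the exceptional divisor is $\ol N=\PP(N\oplus\sO)$. Let $W\subset\ol B$ be the strict transform of $\ol Z\times\PP^1$. Its ideal satisfies
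\begin{equation}\label{IW}
\sI_W\cdot\sI_{\ol N}=\sI_{\ol Z}\sO_{\ol B}.
\end{equation}
Put
\[
\fB=\bigl(\ol B,\ \Minf+(m+1)(\ol M\times\{\infty\})\bigr).
\]
The fibre over $1$ gives a minimal morphism $i_1:\fM\to\fB$ with $i_1^{-1}W=\ol Z$. The exceptional divisor gives a minimal morphism $i_0:(\ol N,\Zinf)\to\fB$, and $i_0^{-1}W$ is the zero section. We obtain
\begin{equation}\label{zigzag}
\Gr_m(\fM,\ol Z)\xrightarrow{\ i_1\ }\Gr_m(\fB,W)\xleftarrow{\ i_0\ }\Gr_m\bigl((\ol N,\Zinf),\ol Z\bigr).
\end{equation}
By excision, the right-hand term is $\Th_m(N)$.

\begin{thm}\label{deform}
Both arrows of \eqref{zigzag} are isomorphisms in $\uMDM$.
\end{thm}

\subsection{Special case}

\begin{lemma}\label{local}
Theorem~\ref{deform} holds for $\fM=(\A^c,\emptyset)$ and $\ol Z=\{0\}$.
\end{lemma}

\begin{proof}
Let $t=(t_1,\dots,t_c)$ be the coordinates of $\A^c$, let $s$ be the coordinate of $\PP^1$, and put $T=t/s$. The open subset
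\[
V=\Spec k[s,T]\ \cup\ \Spec k[s^{-1},t]
\]
of $\ol B$ is the total space of $\sO_{\PP^1}(-1)^{\oplus c}$, and $W$ is its zero section. Let $F\subset V$ be the fibre over $\infty$. By excision, we must show that the inclusion of the fibre over $\epsilon\in\{0,1\}$ induces an isomorphism
\begin{equation}\label{fibre}
\Gr_m\bigl((\A^c,\emptyset),\{0\}\bigr)\to\Gr_m\bigl((V,(m+1)F),W\bigr).
\end{equation}

\emph{The case $m=0$.} The target is the Thom space of weight $0$ of a vector bundle over $\bcube$. By Proposition~\ref{thom}, the map \eqref{fibre} is $\Z(c)[2c]\to\uM(\bcube)(c)[2c]$, which is an isomorphism.

\emph{The case $c=1$.} The map $(T,t):V\to\A^2$ is the blow up of the origin. Its exceptional divisor is $W$, and $\dv(T)=W+F$. So the target of \eqref{fibre} is
\[
\bigl[(V,(m+1)\dv(T))\to(V,(m+1)\dv(T)-W)\bigr].
\]
Apply Proposition~\ref{key} to the modulus pair $(\A^1,m\{0\})$, the divisor $A=\{0\}$, the projection $T:\A^2\to\A^1$, and the origin $\Delta$. It shows that $T$ maps this complex isomorphically to $[(\A^1,(m+1)\{0\})\to(\A^1,m\{0\})]$. The fibres over $0$ and $1$ are sections of $T$. Hence \eqref{fibre} is an isomorphism.

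\emph{The case $m\ge1$, $c$ arbitrary.} The two terms of the target of \eqref{fibre} have ambient space $\Bl_WV$. This is the total space of $\sO(-1)\boxtimes\sO(-1)$ over $\PP^{c-1}\times\PP^1$, and the exceptional divisor is its zero section. Its fibre over $\epsilon\in\PP^1$ is $\Bl_0\A^c$, the ambient space of the source. So the cone of \eqref{fibre} is a complex over $\PP^{c-1}$. Over an open $U\subset\PP^{c-1}$ on which $\sO(-1)$ is trivial, it is $(U,\emptyset)$ tensored with the cone for $c=1$. We conclude by Lemma~\ref{exc}(1).
\end{proof}

\subsection{Proof of Theorem~\ref{deform}}
The cones of $i_0$ and $i_1$ are complexes over $\ol M$, and their formation commutes with \'etale base change. Over $\ol M\setminus\ol Z$ the three complexes in \eqref{zigzag} are contractible.

Let $U\leftarrow U'\to(\ol Z\cap U)\times\A^c$ be as in Situation~\ref{situ}. Every open $U_1\subset U$ has such a diagram too: intersect the preimages in $U'$ of $U_1$ and of $(\ol Z\cap U_1)\times\A^c$. By Lemma~\ref{exc}(1) we may therefore assume $\ol M=U$.

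Now apply Lemma~\ref{exc}(2) to each of the three complexes and to both \'etale maps. This reduces us to the zero section of $\fZ\otimes(\A^c,\emptyset)$. In that case, by \eqref{tensor}, the diagram \eqref{zigzag} is $\fZ$ tensored with the diagram of Lemma~\ref{local}.\qed

\begin{defn}\label{beta}
The \emph{Gysin map of weight $m$} is the isomorphism
\[
\beta_m=i_0^{-1}i_1:\Gr_m(\fM,\ol Z)\xrightarrow{\ \sim\ }\Th_m(N).
\]
\end{defn}

Suppose that $\ol Z$ is transversal for two moduli $D^+\ge D$ on $\ol M$. The schemes and morphisms in \eqref{zigzag} are the same for both. So $\beta_m$ commutes with the maps induced by $(\ol M,D^+)\to(\ol M,D)$.

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{wild}]
By definition, $\Gr_m(\fM,\ol Z)$ is a cone of $\uM(\fM_{(m+1)Z})\to\uM(\fM_{mZ})$. Transport the triangle by $\beta_m$. The last assertion is Proposition~\ref{thom}.
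\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Part (1) is Proposition~\ref{model}. The closure of $Z$ in any model of $\fM$ is a model of $\fZ$. So Theorem~\ref{wild} and (P2) give the triangle in (2).

By (P2) and Proposition~\ref{model}, any two transversal models are dominated by a third. We may thus assume that $\ol Z$ is transversal in $\fM$, and compare $\fM$ with a model $\fM'$ in which the closure $\ol Z'$ is transversal. Take $m=0$, and mark with a prime the objects built from $\fM'$.

We claim that the identity maps of the interiors define morphisms
\[
\fM_Z\to\fM'_{Z},\qquad \fB_W\to\fB'_{W'}
\]
in $\uMCor$. They are left proper because all ambient spaces are proper over $\ol M$. Let $v$ be the valuation of a prime divisor on the normalized closure of the graph. Since $\ol Z'$ maps to $\ol Z$, we have $v(\sI_{\ol Z})\ge v(\sI_{\ol Z'})$. This is the modulus condition for the first map. By \eqref{IW},
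\[
v(\sI_W)=\max\bigl\{0,\ v(\sI_{\ol Z})-v(\sI_{\ol M\times\{0\}})\bigr\},
\]
and likewise for $W'$. So $v(\sI_W)\ge v(\sI_{W'})$, which is the modulus condition for the second map.

By \eqref{thomP}, the map $\beta_0$ is represented by
\[
[\fM_Z\to\fM]\longrightarrow[\fB_W\to\fB]\longleftarrow[\PP(N)\to\ol N].
\]
By the claim and (P2), the identity maps of the interiors send this diagram to its primed version. By (P2) they also identify $\PP(N\oplus\sO^r)$ with $\PP(N'\oplus\sO^r)$ for every $r$, and $\fZ$ with $\fZ'$. These identifications commute with all the morphisms used in Proposition~\ref{thom}, as one sees on interiors.

Hence $\Gr_0(\fM,\ol Z)\to\Gr_0(\fM',\ol Z')$ corresponds to the identity of $\uM(\fZ)(c)[2c]$. We have obtained a morphism of triangles which is the identity on two terms, so it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{jets}(1)]
Let $(\ol M,D_0,\dots,D_r)$ and $(\ol M',D'_0,\dots,D'_r)$ have isomorphic $j$-jets. Over $\ol M\times\ol M'$, consider the $\mathbb G_m^{r+1}$-torsor of families of isomorphisms $\sO(D'_i)\simeq\sO(D_i)$, $0\le i\le r$. Let $Y$ be the closed subscheme on which these isomorphisms match the canonical sections. If $t_i$ and $t'_i$ are local equations of $D_i$ and $D_i'$, then $Y$ is given by the equations $t_i=u_it'_i$, with $u_i\in\mathbb G_m$. In particular, $D_i$ and $D'_i$ have the same pullback to $Y$.

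The projection $Y\to\ol M$ is locally a base change of
\[
\ol M'\times\mathbb G_m^{r+1}\to\A^{r+1},\qquad(x',u)\mapsto(u_it'_i(x'))_i.
\]
This map is smooth, because at each point the $t'_i$ which vanish there have independent differentials. By symmetry, $Y\to\ol M'$ is smooth as well.

The isomorphism of $j$-jets is a morphism $j\ol Z\to Y$ over $\ol M$. It is a closed immersion, and its image $\Delta$ maps isomorphically onto both $j\ol Z$ and $j\ol Z'$. Apply Proposition~\ref{key} to $(\ol M,\Minf+m\ol Z)$ with $A=j\ol Z$, and also to the primed data. The left-hand complex is the same in the two cases, so
\[
C_{n,m}(\fM,\ol Z)\xleftarrow{\ \sim\ }\bigl[(\widetilde Y,\Minf+n\ol Z)\to(\widetilde Y,\Minf+n\ol Z-G)\bigr]\xrightarrow{\ \sim\ }C_{n,m}(\fM',\ol Z').\qedhere
\]
\end{proof}

\section{Counterexamples}

In this section $\operatorname{char}k=0$. Kelly and Miyazaki \cite{KM} construct objects $\mathbf M\Omega^q\in\uMDM$ such that $\Hom(-,\mathbf M\Omega^q[i])$ takes values in $k$-vector spaces and
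\[
\Hom(\uM(X,D),\mathbf M\Omega^q[i])=H^i\bigl(X,\Omega^q_X(\log|D|)(D-|D|)\bigr),
\]
naturally in pairs with $X$ smooth and $|D|$ a normal crossings divisor. We put $h^{q,i}(C)=\dim_k\Hom(C,\mathbf M\Omega^q[i])$.

For a smooth divisor $Z\subset X$, put $\sF^q_0=\Omega^q_X$ and $\sF^q_n=\Omega^q_X(\log Z)((n-1)Z)$ for $n\geq1$. Comparing long exact sequences, we find
\begin{equation}\label{hodge}
h^{q,1}\bigl(C_{n,m}((X,\emptyset),Z)\bigr)=\dim_kH^0(X,\sF^q_n/\sF^q_m).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{jets}(2)]
Let $f:X\to S$ be the family of projective elliptic curves
\[
y^2=x(x-1)(x-\lambda),\qquad\lambda=2+t^{j-1},
\]
over a small affine neighbourhood $S$ of $0$ in $\Spec k[t]$. Let $Z=f^{-1}(0)$ and $X'=Z\times S$. The two families agree modulo $t^{j-1}$, and on both $\sO(Z)$ is trivial with section $t$. So their $(j-1)$-jets are isomorphic.

The sequence $0\to f^*\Omega^1_S\to\Omega^1_X\to\Omega^1_{X/S}\to0$ induces an exact sequence
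\[
0\to\frac{t^{-n}\sO_X}{t^{-m}\sO_X}\,dt\to\sF^1_n/\sF^1_m\to\frac{t^{1-n}\,\Omega^1_{X/S}}{t^{-\max(m-1,0)}\,\Omega^1_{X/S}}\to0,
\]
and there is a similar sequence for $X'$. The sheaves $R^if_*\sO_X$ and $R^if_*\Omega^1_{X/S}$, $i=0,1$, are invertible and commute with base change. So $H^0$ of each outer term has the same dimension for $X$ as for $X'$.

For $X'$ the connecting homomorphism is zero. For $X$ it is induced by the Kodaira--Spencer map $f_*\Omega^1_{X/S}\to R^1f_*\sO_X\otimes\Omega^1_S$. The Kodaira--Spencer map of the Legendre family over the $\lambda$-line is an isomorphism. Hence a generator $\omega$ of $f_*\Omega^1_{X/S}$ is sent to $\eta\otimes d\lambda$, for some generator $\eta$ of $R^1f_*\sO_X$. The connecting homomorphism therefore sends $t^{1-n}\omega$ to
\[
(j-1)\,t^{1-n+j-2}\,\eta\otimes dt=(j-1)\,t^{-m-1}\,\eta\otimes dt,
\]
which is non-zero modulo $t^{-m}$. By \eqref{hodge}, $h^{1,1}(C_{n,m})$ is strictly smaller for $X$ than for $X'$. This proves (2).

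Since $X'$ is an open neighbourhood of the zero section in the normal bundle of $Z\subset X$, the last assertion of Theorem~\ref{jets} follows from this example, excision and Theorem~\ref{wild}.
\end{proof}

\begin{ex}\label{nothom}
For $m\ge1$ we have $\sF^0_{m+1}/\sF^0_m=N^{\otimes m}$. Take $\fZ=(\PP^1,\emptyset)$ and $N=\sO(e)$ with $e\ge0$. Then \eqref{hodge} gives $h^{0,1}(\Th_m(N))=me+1$. So for fixed $m\geq 1$ these Thom spaces are non-zero and pairwise non-isomorphic.
\end{ex}

\begin{ex}\label{lines}
Let $L_1,L_2,L_3\subset\PP^2$ be distinct lines through a point $x$. Take $\fM=(\PP^2,L_1+L_2)$ and $\ol Z=L_3$, and put $\chi=\sum_i(-1)^ih^{0,i}$. Then $\chi(\fM)=\chi(\sO_{\PP^2})=1$, and
\[
\chi(\uM(\fZ)(1)[2])=\chi(\fZ\otimes(\PP^1,\emptyset))-\chi(\fZ)=0.
\]
Blowing up $x$ gives a normal crossings model of $(\PP^2,L_1+L_2+L_3)$, in which the exceptional curve $E$ has multiplicity $3$. Hence
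\[
\chi(\PP^2,L_1+L_2+L_3)=\chi(\sO(2E))=1+\chi(\sO_E(-1))+\chi(\sO_E(-2))=0.
\]
As $\chi$ is additive, there is no distinguished triangle $\uM(\ol M,\Minf+\ol Z)\to\uM(\fM)\to\uM(\fZ)(1)[2]\xrightarrow{+}$.
\end{ex}

\section{Inverting the characteristic}

In this section $\operatorname{char}k=p>0$. Let $\sN\subset\uMDM$ consist of the objects whose identity is killed by a power of $p$. It is a thick tensor ideal.

\begin{lemma}\label{snc}
Theorem~\ref{charp}(1) holds if $\ol M$ is smooth and $|D|$ has strict normal crossings.
\end{lemma}

\begin{proof}
Let $l\ge1$, and let $q\ge l$ be a power of $p$. The integral hypersurface $\Gamma=\{y^q=sx^q\}$ is finite and flat over the $(x,s)$-plane. For a discrete valuation $v$ of its function field, write $v^-=\max(0,-v)$. Since $v(y)=v(x)+v(s)/q$, we have
\[
l\,v^-(y)\le l\,v^-(x)+v^-(s).
\]
Thus $\Gamma$ is a morphism $(\PP^1,l\infty)\otimes\bcube\to(\PP^1,l\infty)$ in $\uMCor$. At $s=1$ it is $q$ times the identity. At $s=0$ it is $q$ times the constant map with value $0$. So the cone of $\uM(\PP^1,l\infty)\to\Z$ is killed by $q$.

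It follows that $\Gr_m((\PP^1,\emptyset),\{\infty\})\in\sN$ for $m\ge1$. By excision, this object is $\Gr_m((\A^1,\emptyset),\{0\})$. By \eqref{tensor} and Lemma~\ref{exc}, we get $\Gr_m(\fM,\ol Z)\in\sN$ for every transversal divisor $\ol Z$ and every $m\ge1$. Now pass from $D^+$ to $D$ by lowering one multiplicity by one at a time.
\end{proof}

\begin{remark}
After inverting $p$, Lemma~\ref{snc} recovers \cite[Thm.~8.7, Cor.~8.8]{M1}. We do not quote those results. The proof in the arXiv version of \cite{M1} goes through an isomorphism of presheaves $\Z[1/p]_{\mathrm{tr}}(\PP^1,l\infty)\simeq\uom^*\Z[1/p]_{\mathrm{tr}}(\A^1)$. But the graph of $x\mapsto x^2$ is a section of the right-hand side over $(\PP^1,l\infty)$ which does not lie in the left-hand side.
\end{remark}

\begin{lemma}\label{transfer}
Let $\iota:K'\to K$ be a morphism in $\uMDM$ whose cone lies in $\sN$, and let $\delta\in\Z$. If $\delta\iota$ factors through an object of $\sN$, then $K$ is killed by $\delta p^a$ for some $a$.
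\end{lemma}

\begin{proof}
For large $b$ we have $\delta p^b\iota=0$. So $\delta p^b\,\mathrm{id}_K$ factors through the cone of $\iota$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{charp}]
We prove (1) and (2) by induction on $\dim\ol M$. In (1) we put $\fM=(\ol M,D)$. By (P2) we may replace $\ol M$ by the disjoint union of its irreducible components, so we assume that $\ol M$ is integral. It suffices to show that, for every prime $\ell\ne p$, the cone in question is killed by an integer prime to $\ell$. Its annihilator in $\Z$ is then generated by a power of $p$.

\emph{A construction.}
Fix $\ell\neq p$. By Gabber's theorem \cite[Thm.~2.1]{IT}, there is a projective alteration $f:\ol Y\to\ol M$ of degree $\delta$ prime to $\ell$ such that $\ol Y$ is smooth and connected and $f^{-1}|\Minf|$ is the support of a strict normal crossings divisor. Put $\fY=(\ol Y,f^*\Minf)$.

Let $U\subset M^\circ$ be a dense open subset over which $f$ is finite and flat. Since $k$ is perfect, there is a chain of open subsets
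\[
M^\circ=U_0\supset U_1\supset\dots\supset U_r=U
\]
such that each $Z_i=U_i\setminus U_{i+1}$ is smooth of pure codimension $c_i\ge1$. We define modulus pairs $\fU_i$ with interior $U_i$. Put $\fU_0=\fM$. Given $\fU_i$, choose by Proposition~\ref{model} a model $\fU'_i$ in which the closure $\fZ_i$ of $Z_i$ is transversal, and put $\fU_{i+1}=(\fU'_i)_{Z_i}$. Theorem~\ref{wild} gives triangles
\begin{equation}\label{steps}
\uM(\fU_{i+1})\to\uM(\fU_i)\to\uM(\fZ_i)(c_i)[2c_i]\xrightarrow{+}.
\end{equation}

Let $\iota:\fU_r\to\fM$ be the composite. It is an ambient morphism, so the modulus of $\fU_r$ is at least the pullback of $\Minf$. The transpose of the graph of $f$ is a finite correspondence $f^t$ from $U$ to $Y^\circ$. Its closure lies in $\ol U_r\times_{\ol M}\ol Y$, where $\ol U_r$ is the ambient space of $\fU_r$. It is therefore left proper and admissible. We obtain a factorization in $\uMCor$
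\begin{equation}\label{factor}
\delta\iota:\ \fU_r\xrightarrow{\ f^t\ }\fY\xrightarrow{\ f\ }\fM.
\end{equation}

\emph{Proof of (1).}
By the last assertion of Proposition~\ref{model}, the construction can be carried out for $D$ and $D^+$ with the same ambient spaces. Each pair $\fX$ occurring in it then comes with a morphism $\fX^+\to\fX$ which is the identity on the ambient space and on the interior. Put $K(\fX)=\uM[\fX^+\to\fX]$.

The Gysin map and the Thom isomorphism commute with lowering the modulus, by the observation after Definition~\ref{beta} and by Proposition~\ref{thom}. Hence the cone of $K(\fU_{i+1})\to K(\fU_i)$ is $K(\fZ_i)(c_i)[2c_i]$, which lies in $\sN$ by induction. So the cone of $K(\fU_r)\to K(\fM)$ lies in $\sN$. Also $K(\fY)\in\sN$ by Lemma~\ref{snc}. By \eqref{factor} and Lemma~\ref{transfer}, $K(\fM)$ is killed by some $\delta p^a$.

\emph{Proof of (2).}
Since $\uom^\eff$ is fully faithful, the cone of the unit is a triangulated endofunctor $w$ of $\uMDM$. It preserves $\sN$, and it vanishes on $\sT$ by (P4). For $e\ge0$ put $w_e(\fX)=w(\uM(\fX)(e))$. We show by induction on the dimension that $w_e(\fM)\in\sN$ for all $e$ and all proper $\fM$.

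All pairs in the construction are now proper. The tame Gysin triangle gives $\uM(\ol Y,|f^*\Minf|)\in\sT$, by induction on the dimension and on the number of components, as in \cite[Thm.~7.1]{M1}. Lemma~\ref{snc} then gives $w_e(\fY)\in\sN$. By \eqref{steps} and induction, the cone of $w_e(\fU_r)\to w_e(\fM)$ lies in $\sN$. By \eqref{factor} and Lemma~\ref{transfer}, $w_e(\fM)$ is killed by some $\delta p^a$.

\emph{Proof of (3).}
Let $\fX$ and $\fM$ be proper modulus pairs. By (2) and adjunction, the map
\[
\Hom_{\uMDM}(\uM(\fX),\uM(\fM)[i])\to\Hom_{\DM}(\mathbf M(X^\circ),\mathbf M(M^\circ)[i])
\]
becomes bijective after inverting $p$. These objects are compact. So on both sides the complex of morphisms with coefficients in $R$ is obtained from the integral one by applying $-\otimes^L_{\Z}R$.

Thus $\uom_\eff:\MDM(k,R)\to\DM(k,R)$ is fully faithful on a set of compact generators and their shifts, and it preserves sums. Every smooth variety is the interior of a proper modulus pair: compactify it and blow up the boundary. So the images of these generators are compact generators of $\DM(k,R)$. It follows that $\uom_\eff$ is an equivalence.
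\end{proof}

\end{document}
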